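\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathcal{X}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Zh}{\widehat{\mathbf{Z}}}
\newcommand{\Fh}{\widehat{\mathbf{F}}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\spec}{\operatorname{Spec}}
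\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\lcm}{\operatorname{lcm}}

\title{Anabelian Deligne--Mumford curves by generic twisting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14H30, 14A20; Secondary: 20E18, 14G32}
\keywords{Anabelian geometry; Deligne--Mumford curves; stacky curves; solvable quotients; twisted covers; Grothendieck conjecture}

\begin{document}

\begin{abstract}
We give one short proof for the two anabelian theorems of Collas, Philip and Yamaguchi: the weak Grothendieck conjecture for hyperbolic Deligne--Mumford curves, and the $5$-step solvable theorem for affine stacky curves, including its surjectivity statement. After two Galois covers by hyperbolic curves have been twisted by a generic torsor, every isomorphism between them is equivariant. The theorems for stacks therefore follow from the bare existence of isomorphisms between ordinary curves, and no reconstruction of inertia groups or gerbes is needed. The same argument shows that every Galois-compatible isomorphism between the fundamental groups of hyperbolic Deligne--Mumford curves is geometric, over any field finitely generated over $\QQ$.
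\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Collas, Philip and Yamaguchi have extended the Grothendieck conjecture, and its finite-step solvable variant, from curves to one-dimensional stacks \cite{CPY26}. The purpose of this paper is to obtain their results from a single twisting argument. In this approach, \textbf{(a)}~full and solvable fundamental groups are treated at once, \textbf{(b)}~stack inertia, generic or not, never has to be recovered, and \textbf{(c)}~the known theorems on curves are used only as statements about isomorphism classes.

\subsection{Grothendieck conjectures for one-dimensional stacks}

Let $K$ be a field finitely generated over $\QQ$. A \emph{Deligne--Mumford curve} $\XX$ over $K$ is a smooth, separated, geometrically connected Deligne--Mumford stack of finite type and dimension one. It is a \emph{stacky curve} if it has a dense open subscheme, and a \emph{curve} if it is a scheme. Every $\XX$ is a gerbe over a stacky curve $\XX_\rig$ -- see \cite{AOV08} Appendix~A or \cite{BN06} Proposition~4.6. The \emph{signature} $(g,r;\{n_1,\dots,n_s\})$ lists the genus, the number of cusps, and the periods of the stacky points of $\XX_\rig$ over $\Kb$. One calls $\XX$ \emph{affine} if $r\geq 1$, and \emph{hyperbolic} if
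\[
\chi(\XX_\rig)=2-2g-r-\sum_{i=1}^s\Bigl(1-\frac1{n_i}\Bigr)<0 .
\]
Its geometric and arithmetic fundamental groups form an extension $1\to\Delta_\XX\to\Pi_\XX\to G_K\to 1$.

\subsubsection{}
For hyperbolic curves, the Grothendieck conjecture is due to Nakamura, Tamagawa \cite{Tam97} and Mochizuki \cite{Moc99}; for its extension to stacky curves we refer to \cite{Hos22}. The first result allows arbitrary generic inertia -- see Section~\ref{sub:DM}.

\begin{theorem}\label{th:A}
Let $\XX$ and $\XX'$ be Deligne--Mumford curves over $K$, with $\XX$ hyperbolic. Then the natural map
\[
\Isom_K(\XX,\XX')\longrightarrow \Isom_{G_K}(\Pi_\XX,\Pi_{\XX'})/\!\sim_{\Delta_{\XX'}}
\]
is surjective. In particular, $\XX\cong_K\XX'$ if and only if $\Pi_\XX\cong_{G_K}\Pi_{\XX'}$.
\end{theorem}

The theorem also applies to $\XX_\rig$, which is itself a hyperbolic Deligne--Mumford curve. It thus contains \cite{CPY26} Theorems~1.1 and~3.18, where $K$ is a number field and where surjectivity is obtained onto a quotient of the right-hand side.

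\subsubsection{}
Write $\Pi_\XX^{\Delta-m}=\Pi_\XX/\Delta_\XX^{(m)}$ for the geometrically $m$-step solvable quotient, and $\tilde\XX^m\to\XX$ for the Galois cover with this group. For an affine hyperbolic stacky curve, put
\[
k_\XX=\begin{cases}
1&\text{if }(g,r)\neq(0,1)\text{ or if }n_1\cdots n_s/\lcm(n_1,\dots,n_s)\geq 3,\\
2&\text{otherwise.}
\end{cases}
\]
The second result is \cite{CPY26} Theorem~3.24, the precise form of the anabelian statement of Theorem~1.2 ibid. -- see Section~\ref{sub:mstep}.

\begin{theorem}\label{th:B}
Let $\XX$ and $\XX'$ be stacky curves over $K$, with $\XX$ affine and hyperbolic, and let $k\geq k_\XX$. Every $G_K$-isomorphism $\Pi_\XX^{\Delta-k}\to\Pi_{\XX'}^{\Delta-k}$ that lifts to a $G_K$-isomorphism $\Pi_\XX^{\Delta-(k+4)}\to\Pi_{\XX'}^{\Delta-(k+4)}$ is induced by a compatible pair of isomorphisms
\[
(\tilde\phi,\phi)\in\Isom_{\Kb}(\tilde\XX^k,\tilde\XX'^k)\times\Isom_K(\XX,\XX').
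\]
In particular, the equivalence
\begin{equation}\tag*{$(*)_m$}
\XX\cong_K\XX'\iff \Pi_\XX^{\Delta-m}\cong_{G_K}\Pi_{\XX'}^{\Delta-m}
\end{equation}
holds for $m=5$ when $k_\XX=1$, and for $m=6$ in all cases.
\end{theorem}

The absolute version is Corollary~\ref{cor:abs}, and the failure of $(*)_m$ for general Deligne--Mumford curves is Example~\ref{ex:A5}. Proper stacky curves, which the $m$-step theorem of \cite{CPY26} does not cover, are reached in Corollary~\ref{cor:proper}.

\subsection{Solvable quotients of Fenchel groups}

The groups $\Delta_\XX$ of stacky curves are the profinite Fenchel groups, or $F$-groups. The remaining assertions of \cite{CPY26} Theorems~1.2 and~1.3 concern these groups alone; for their discrete antecedent see \cite{Sah69} Theorem~1.5. Our proofs of Theorems~\ref{th:A} and~\ref{th:B} do not depend on them, and we prove them separately in Section~\ref{sub:three}.

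\begin{theorem}\label{th:C}
Let $\XX$ be a stacky curve whose group $\Delta=\Delta_\XX$ is not perfect.
\begin{enumerate}[(i)]
\item Some torsion-free open characteristic subgroup of $\Delta$ contains $\Delta^{(3)}$. It can be chosen to contain $\Delta^{(1)}$ if $\XX$ is affine, or if each $n_i$ divides $\lcm(n_j\mid j\neq i)$ \emph{(the abelian-period condition)}.
\item The quotient $\Delta^3$ determines whether $\XX$ is hyperbolic and, if so, whether it is affine. The quotient $\Delta^2$ determines neither.
\end{enumerate}
\end{theorem}

\subsection{Equivariance: functoriality vs twisting}

\subsubsection{}
A hyperbolic Deligne--Mumford curve is a quotient $[U/\Gamma]$ of a hyperbolic curve. The theorems on curves give an isomorphism $U\to U'$ between corresponding covers, and the problem is to find one that is $\Gamma$-equivariant.

For solvable quotients, \cite{CPY26} first recovers hyperbolicity and the type $(g,r)$, by means of Chen ranks and Frobenius weights. It then goes inside the proof of Yamaguchi's $4$-step theorem, to use the particular isomorphisms built there and their compatibility with covers -- \cite{Yam24} Lemmas~4.11 and~4.14. The resulting map on fundamental groups is identified through generation by Galois sections. Generic inertia is handled by a second argument, which recovers the inertia groups, applies the theorem for stacky curves, and rebuilds the gerbe $\XX\to\XX_\rig$.

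\subsubsection{}
We choose instead a finitely generated field $L$ with a \emph{surjection} $G_L\to\Gamma$, and twist both $U$ and $U'$ by it. The twists have isomorphic fundamental groups, so there is some $L$-isomorphism between them. Isomorphisms of hyperbolic curves are rigid, so this one comes from an isomorphism $U\to U'$, and being defined over $L$ means exactly that it commutes with $\Gamma$. Compatibility between covers then follows by compactness. This is Theorem~\ref{th:transfer}.

As in \cite{CPY26}, the case of curves is taken from the literature; what we need is stated in Theorem~\ref{th:curves}. It is applied over a transcendental extension of $K$, even when $K$ is a number field. No result of \cite{CPY26} is used.

\subsubsection{}
The tools are classical. Twisting a Galois cover by a homomorphism from an absolute Galois group is the twisting lemma of inverse Galois theory -- see \cite{DL12}. The field $L$ is Noether's field of invariants, and the compactness argument is of the same kind as \cite{Tam97} Proposition~2.8~(iv). The closest precedent known to us is \cite{Bre21}, on the section conjecture, where covers and finitely generated extensions are used to pass from isomorphism classes to categories. From \cite{CPY26} we keep the idea of working with abelian covers that are schemes with many cusps.

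Yamaguchi has very recently announced a metabelian theorem for curves, \cite{Yam26} Theorem~A, which rests on a reconstruction theorem of Castle, Dan-Cohen and Hasson. Its uniqueness clause would offer another, functorial, route to equivariance. Our proofs do not require this stronger input; Remark~\ref{rem:meta} records the bounds that it gives.

\bigskip

{\footnotesize
\noindent\emph{Notations.}
For a profinite group $G$, we write $G^{(m)}$ for the closed derived series and $G^m=G/G^{(m)}$, with the convention $G^{(\infty)}=1$. Exponents on $\Zh$ and on $\ZZ/n$ denote direct powers, and $\Fh_d$ is the free profinite group of rank $d$. Groups act on schemes on the left; a field automorphism $\sigma$ acts through $\spec(\sigma^{-1})$. For a closed subgroup $N$ of $\Delta_\XX$, the associated connected cover of $\XX_{\Kb}$ is $\XX_N$. An open subgroup $N$ is \emph{schematic} if $\XX_N$ is a curve.\par}

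\section{Solvable covers and profinite \texorpdfstring{$F$}{F}-groups}\label{sec:groups}

In this section $\XX$ is a stacky curve over $\Kb$, with signature $(g,r;\{n_1,\dots,n_s\})$ and group $\Delta=\Delta_\XX$. We recall the standard facts on $\Delta$, then construct and recognize the schematic covers used for Theorem~\ref{th:B} -- see Lemmas~\ref{lem:cusps} and~\ref{lem:count}. Section~\ref{sub:three} proves Theorem~\ref{th:C}, and can be skipped by a reader who is only interested in Theorems~\ref{th:A} and~\ref{th:B}.

\subsection{Signatures of covers}\label{sub:facts}

By \cite{BN06} Theorem~4.4 and Proposition~5.6, the group $\Delta$ has the profinite presentation
\[
\Bigl\langle \alpha_1,\beta_1,\dots,\alpha_g,\beta_g,\gamma_1,\dots,\gamma_r,\delta_1,\dots,\delta_s\Bigm|
\prod[\alpha_h,\beta_h]\prod\gamma_j\prod\delta_i=1,\ \delta_i^{n_i}=1\Bigr\rangle ,
\]
where the $\gamma_j$ and the $\delta_i$ generate the cuspidal and the stack inertia groups. Hence
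\begin{equation}\label{eq:ab}
\Delta^{\ab}\cong
\begin{cases}
\Zh^{2g+r-1}\times\prod_i\ZZ/n_i&\text{if }r\geq1,\\
\Zh^{2g}\times\bigl(\prod_i\ZZ/n_i\bigr)/\langle(1,\dots,1)\rangle&\text{if }r=0,
\end{cases}
\end{equation}
with $\delta_i$ mapping to the generator of $\ZZ/n_i$. We use three classical facts.
\begin{enumerate}[(F1)]
\item \emph{Riemann--Hurwitz.} Let $N$ be open and normal, with quotient $G$, and let $c_j$ and $d_i$ be the orders of $\gamma_j$ and $\delta_i$ in $G$. Then $\XX_N$ is a stacky curve with $\chi(\XX_N)=|G|\chi(\XX)$ and with $\sum_j|G|/c_j$ cusps. Above the $i$-th stacky point it has $|G|/d_i$ points, each of period $n_i/d_i$. Thus $N$ is schematic if and only if $d_i=n_i$ for all $i$.
\item If $\XX$ is a curve, then $\Delta$ is torsion-free. If this curve is hyperbolic, then $\Delta$ surjects onto $\Fh_2$, and so has finite solvable quotients of arbitrarily large derived length.
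\item If $\XX$ is not hyperbolic, then $\Delta$ is finite cyclic, dihedral, $A_4$, $S_4$, $A_5$, or has a normal subgroup $\Zh$ or $\Zh^2$ with finite cyclic quotient. Thus it is virtually abelian, and it is metabelian unless it is $S_4$ or $A_5$.
\end{enumerate}

\subsection{Constructing and recognizing schematic covers}

\subsubsection{}
For a common multiple $e\geq1$ of the periods, let $N_e=\ker(\Delta\to\Delta^{\ab}/e)$. This is an open characteristic subgroup that contains $\Delta^{(1)}$.

\begin{lemma}\label{lem:abelian}
If $\XX$ is affine or satisfies the abelian-period condition, then $N_e$ is schematic.
\end{lemma}

\begin{proof}
The finite factor of \eqref{eq:ab} injects into $\Delta^{\ab}/e$, so by (F1) we must show that $\delta_i$ has order $n_i$ in this factor. This is clear if $r\geq1$. If $r=0$ and $b\delta_i=0$, there is an integer $a$ with $a\equiv b \pmod{n_i}$ and $n_j\mid a$ for all $j\neq i$. The abelian-period condition gives $n_i\mid a$, hence $n_i\mid b$.
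\end{proof}

The $4$-step theorem for curves assumes $r_U\geq 3$ and $(g_U,r_U)\neq(0,3),(0,4)$. Equivalently,
\begin{equation}\label{eq:Y}
r_U\geq3\quad\text{and}\quad\chi(U)\leq-3 .
\end{equation}
In this form the condition visibly passes to connected finite \'etale covers.

\begin{lemma}\label{lem:cusps}
If $\XX$ is affine and hyperbolic, there is an open characteristic subgroup $N\supset\Delta^{(k_\XX)}$ such that $\XX_N$ is a curve satisfying \eqref{eq:Y}.
\end{lemma}

\begin{proof}
Put $d=2g+r-1$ and $P=n_1\cdots n_s$. The curve $U=\XX_{N_e}$ is a cover of degree $e^dP$ whose group is killed by $e$. Since $e\chi(\XX)$ is a negative integer, (F1) gives
\[
r_U\geq r\,e^{d-1}P,\qquad \chi(U)=e^dP\chi(\XX)\leq -e^{d-1}P .
\]
If $d\geq2$, any $e\geq3$ gives \eqref{eq:Y}. If $d=1$, then $(g,r)=(0,2)$, and $P\geq2$ by hyperbolicity; so $r_U\geq4$, and $\chi(U)\leq-3$ for $e$ large. If $d=0$ and $k_\XX=1$, take $e=\lcm(n_1,\dots,n_s)$, so that $P/e\geq3$. Finally, if $k_\XX=2$, apply the case $d\geq2$ to the affine hyperbolic curve $U$.
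\end{proof}

\subsubsection{}
Theorem~\ref{th:B} makes no assumption on the signature of $\XX'$. To see that a cover of $\XX'$ is a curve, it is enough to count homomorphisms to one finite group. Groups of order $\ell^3$ also serve as test groups in \cite{CPY26} Lemma~2.30.

\begin{lemma}\label{lem:count}
If $\Delta^2\cong\Fh_d/\Fh_d^{(2)}$ with $d\geq2$, then $\XX$ is an affine hyperbolic curve.
\end{lemma}

\begin{proof}
Suppose that $r=0$, so that $d=2g$ by \eqref{eq:ab}. Let $\ell$ be a prime dividing no period, and $G$ a non-abelian group of order $\ell^3$. As $G$ is metabelian, there are $|G|^{2g}$ homomorphisms $\Delta\to G$. They all kill the $\delta_i$, so they correspond to the $2g$-tuples in $G$ with $\prod[a_h,b_h]=1$. Not every tuple satisfies this equation, a contradiction. Hence $r\geq1$. Since $\Delta^{\ab}\cong\Zh^d$, formula \eqref{eq:ab} now gives $s=0$ and $\chi(\XX)=1-d<0$.
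\end{proof}

\subsection{Three steps for non-perfect groups}\label{sub:three}

\subsubsection{}
Theorem~\ref{th:C}~(i) is clear for a finite cyclic group. In the other cases it follows from (F2), Lemma~\ref{lem:abelian} and the next statement. The cyclic cover in its proof is the one of \cite{CPY26} Theorem~2.18, which we apply twice.

\begin{proposition}\label{prop:fenchel}
If $\Delta$ is neither perfect nor finite cyclic, it has a schematic open characteristic subgroup containing $\Delta^{(3)}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:abelian} we may assume $r=0$. We claim that after at most two successive cyclic covers, every period occurs at least twice. If $g\geq1$, send $\alpha_1$ to $1\in\ZZ/2$ and the other generators to $0$. If $g=0$, then $s\geq3$, and by \eqref{eq:ab} the periods are not pairwise coprime; say $d=\gcd(n_1,n_2)>1$. Send $\delta_1,\delta_2$ to $1,-1\in\ZZ/d$ and the other generators to $0$. The resulting cover has at least two points of period $n_3$. Repeat the construction on this cover with these two points and $d=n_3$. They cease to be stacky, and every other stacky point acquires $n_3\geq2$ preimages. This proves the claim.

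The last cover satisfies the abelian-period condition, so a further abelian cover is a curve. Its group contains $\Delta^{(3)}$. As $\Delta$ is finitely generated, this open subgroup has finitely many images under $\Aut(\Delta)$, and we take their intersection.
\end{proof}

\subsubsection{}
The following proposition and example give Theorem~\ref{th:C}~(ii).

\begin{proposition}\label{prop:three}
Let $\XX$ be hyperbolic with $\Delta$ not perfect, and let $\XX'$ be a stacky curve whose group $\Delta'$ satisfies $\Delta'^3\cong\Delta^3$. Then $\XX'$ is hyperbolic, and it is affine if and only if $\XX$ is.
\end{proposition}

\begin{proof}
Let $H\supset\Delta^{(3)}$ be schematic. By (F2) the derived series of $H$ does not stabilize. Since $\Delta^{(j+3)}\subset H^{(j)}\subset\Delta^{(j)}$, neither does that of $\Delta$, so $\Delta^3$ is not metabelian.

Suppose that $\XX'$ is not hyperbolic. Then $\Delta^3\cong S_4$ by (F3), so $\WW=\XX_{\Delta^{(2)}}$ is an $S_3$-cover of $\XX$ with $\Delta_\WW^{\ab}\cong(\ZZ/2)^2$. By \eqref{eq:ab}, $\WW$ has genus $0$ and at most one cusp. The group $S_3$ acts faithfully on the compactified coarse curve of $\WW$, and fixes no point because it is not cyclic. Hence $\WW$ has no cusp, and each of its periods occurs at least twice. If a prime $\ell$ divides exactly $t\geq1$ periods, then $\Delta_\WW^{\ab}/\ell$ has dimension $t-1$. So there are exactly three periods, all powers of $2$. The three stacky points form one orbit, and their common period $n$ satisfies $n^2=|\Delta_\WW^{\ab}|=4$. This gives $\chi(\WW)=1/2$, whereas $\chi(\WW)=6\chi(\XX)<0$. Thus $\XX'$ is hyperbolic.

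If $\XX$ is affine, $N=N_e$ is free of rank at least $2$. Let $N'\supset\Delta'^{(1)}$ be the corresponding subgroup of $\Delta'$. As $N^{(2)}\supset\Delta^{(3)}$ and $N'^{(2)}\supset\Delta'^{(3)}$, we have $N^2\cong N'^2$. By Lemma~\ref{lem:count} the cover $\XX'_{N'}$ is affine, hence so is $\XX'$. The converse follows by symmetry.
\end{proof}

\begin{example}
Consider the signatures
\[
(0,1;\{2,3\}),\qquad (0,0;\{2,3,12\}),\qquad (0,0;\{2,3,6\}),
\]
which are respectively affine hyperbolic, proper hyperbolic, and not hyperbolic. Each group surjects onto the next, and all have abelianization $\ZZ/6$. By (F1), the derived subgroups have signatures $(1,1;\emptyset)$, $(1,0;\{2\})$ and $(1,0;\emptyset)$, so all have abelianization $\Zh^2$. A surjective endomorphism of $\Zh^2$ is bijective, so the three groups have the same maximal metabelian quotient.
\end{example}

\section{Anabelian reconstruction by twisting}\label{sec:anab}

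We return to Deligne--Mumford curves over $K$. Section~\ref{sub:twist} contains the twisting argument, which transfers an existence theorem for curves to their quotient stacks. Theorems~\ref{th:A} and~\ref{th:B} follow in Sections~\ref{sub:DM} and~\ref{sub:mstep}, each by the choice of one suitable cover.

\subsection{Generic twists of Galois covers}\label{sub:twist}

\subsubsection{}
Our anabelian input for Theorems~\ref{th:A} and~\ref{th:B} is the following statement on schemes. It asserts no relation between the isomorphism of groups and the isomorphism of curves.

\begin{theorem}[Mochizuki, Yamaguchi]\label{th:curves}
Let $C$ and $C'$ be hyperbolic curves over a field $L$ finitely generated over $\QQ$, and let $n\in\{4,5,\infty\}$. If $n=4$, assume that $C$ satisfies \eqref{eq:Y}. If $\Pi_C^{\Delta-n}\cong_{G_L}\Pi_{C'}^{\Delta-n}$, then $C\cong_LC'$.
\end{theorem}

See \cite{Moc99} Theorem~16.5 for $n=\infty$, and \cite{Yam24} Theorem~4.12 for $n=4$. The case $n=5$, from \cite{Moc99} Theorem~18.1, only serves in Corollary~\ref{cor:proper}.

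We also use the \emph{rigidity} of hyperbolic curves. If $U$ and $U'$ are hyperbolic curves over $\Kb$, the scheme of isomorphisms between their smooth compactifications that match the cusps is finite over $\Kb$. Therefore $\Isom_{\Kb}(U,U')$ is a finite set, which does not change when $\Kb$ is replaced by a larger algebraically closed field.

\subsubsection{}\label{subsub:descent}
Let $M\subset\Delta_\XX$ be a closed subgroup that is normal in $\Pi_\XX$. Then $\XX_M\to\XX$ is a Galois cover with group $\Pi_\XX/M$. This group acts above the action of $G_K$ on $\spec\Kb$, and $\XX=[\XX_M/(\Pi_\XX/M)]$. Suppose that $\XX_M$ and $\XX'_{M'}$ are schemes, and let $\theta\colon\Pi_\XX/M\to\Pi_{\XX'}/M'$ be a $G_K$-isomorphism. A $\Kb$-isomorphism $f\colon\XX_M\to\XX'_{M'}$ is \emph{equivariant} if
\[
f\circ\gamma=\theta(\gamma)\circ f\qquad\text{for all }\gamma\in\Pi_\XX/M .
\]
Such an $f$ descends to a $K$-isomorphism $\phi\colon\XX\to\XX'$ of the quotient stacks. The pair $(f,\phi)$ is an isomorphism of Galois covers whose effect on Galois groups is $\theta$. Hence $\phi$ induces $\theta$ up to conjugation by $\Delta_{\XX'}$.

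A \emph{level} of $\XX$ is an open subgroup $N$ of $\Delta_\XX$ that is normal in $\Pi_\XX$; open characteristic subgroups are levels. The map from $\Gamma=\Pi_\XX/N$ onto $G_K$ has finite kernel, so some open normal subgroup $S$ of $\Gamma$ maps isomorphically onto $G_{K_1}$, for a finite extension $K_1/K$. If $N$ is schematic, then $\XX_N/S$ is a model of $\XX_N$ over $K_1$, and $\XX$ is its quotient stack by $\Gamma/S$. All the descents that we perform thus reduce to descents along finite groups.

\begin{lemma}\label{lem:noether}
For $\Gamma$ as above, there are a finitely generated extension $L/K$ and a continuous surjection $\rho\colon G_L\to\Gamma$ that lifts the restriction map $G_L\to G_K$.
\end{lemma}

\begin{proof}
Let $\Gamma$ act on the rational function field $E=\Kb(t_q\mid q\in\Gamma/S)$, through $G_K$ on the coefficients and by translation on the indices. The action is faithful and has open stabilizers, so $E$ is Galois over $L=E^\Gamma$ with group $\Gamma$. The field $L$ lies between $K$ and $E^S=K_1(t_q\mid q\in\Gamma/S)$, so it is finitely generated. Take $\Lb\supset E$, and let $\rho$ be the restriction to $E$.
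\end{proof}

\subsubsection{}
We can now state the result from which the main theorems follow. Let $1\leq k\leq\infty$ and $n\in\{4,5,\infty\}$, and let
\[
\theta\colon\Pi_\XX^{\Delta-(k+n)}\longrightarrow\Pi_{\XX'}^{\Delta-(k+n)}
\]
be a $G_K$-isomorphism. It induces an isomorphism $\theta_k\colon\Pi_\XX^{\Delta-k}\to\Pi_{\XX'}^{\Delta-k}$, and so matches each level $N\supset\Delta_\XX^{(k)}$ with a level $N'\supset\Delta_{\XX'}^{(k)}$.

\begin{theorem}\label{th:transfer}
Assume that, for one level $N_0\supset\Delta_\XX^{(k)}$, both $\XX_{N_0}$ and $\XX'_{N'_0}$ are hyperbolic curves, and that $\XX_{N_0}$ satisfies \eqref{eq:Y} if $n=4$. Then there is a $\theta_k$-equivariant $\Kb$-isomorphism $\tilde\phi\colon\tilde\XX^k\to\tilde\XX'^k$. It descends to a $K$-isomorphism $\phi\colon\XX\to\XX'$, and $(\tilde\phi,\phi)$ induces $\theta_k$.
\end{theorem}

The proof never requires a Galois group to act faithfully on its cover. This is why generic inertia needs no separate treatment.

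\begin{proof}
Fix a level $N$ with $\Delta_\XX^{(k)}\subset N\subset N_0$. The covers $U=\XX_N$ and $U'=\XX'_{N'}$ inherit the assumptions made at $N_0$. Since $N^{(n)}\supset\Delta_\XX^{(k+n)}$, and likewise for $N'$, the map $\theta$ induces an isomorphism
\begin{equation}\label{eq:thetaN}
\Pi_\XX/N^{(n)}\xrightarrow{\ \sim\ }\Pi_{\XX'}/N'^{(n)} .
\end{equation}
We use it to identify $\Gamma=\Pi_\XX/N$ with $\Pi_{\XX'}/N'$, so that $\Gamma$ acts on both $U$ and $U'$.

\medskip
\noindent\emph{Twisting.}
Take $\rho\colon G_L\to\Gamma$ as in Lemma~\ref{lem:noether}. For $\sigma\in G_L$, the elements $\rho(\sigma)$ and $\sigma$ act in the same way on $\spec\Kb$. We may therefore let $\sigma$ act on $U_{\Lb}=U\times_{\Kb}\spec\Lb$ by $\rho(\sigma)\times\sigma$. This Galois descent datum is continuous, because the open subgroup $\rho^{-1}(S)$ acts on $U_{\Lb}=(U/S)\times_{K_1}\spec\Lb$ through the second factor only. It is effective because curves are quasi-projective. We obtain a hyperbolic curve $C$ over $L$ with $C_{\Lb}=U_{\Lb}$, and in the same way a curve $C'$ from $U'$.

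Let $\tilde U$ be the universal cover of $U$, which is also that of $\XX$. In characteristic zero, the fundamental group of a curve is invariant under extension of algebraically closed fields -- see \cite{SGA1} Expos\'e~XIII, Proposition~4.6. Thus $\tilde U_{\Lb}$ is the universal cover of $C$. The group $\Pi_\XX\times_\Gamma G_L$ acts on it factor by factor, over $C$. Its subgroup $N\times1$ is the Galois group of $\tilde U_{\Lb}\to U_{\Lb}$, and the quotient $G_L$ is the Galois group of $U_{\Lb}\to C$. Hence $\Pi_C=\Pi_\XX\times_\Gamma G_L$ and $\Delta_C=N\times1$, so that
\[
\Pi_C^{\Delta-n}=(\Pi_\XX/N^{(n)})\times_\Gamma G_L .
\]
The same holds for $C'$, and \eqref{eq:thetaN} gives $\Pi_C^{\Delta-n}\cong_{G_L}\Pi_{C'}^{\Delta-n}$. By Theorem~\ref{th:curves}, we have $C\cong_LC'$.

\medskip
\noindent\emph{Equivariance.}
An $L$-isomorphism $C\to C'$ is an $\Lb$-isomorphism $F\colon U_{\Lb}\to U'_{\Lb}$ that commutes with every $\rho(\sigma)\times\sigma$. By rigidity, $F=f\times\mathrm{id}$ for a $\Kb$-isomorphism $f\colon U\to U'$. Comparing first factors gives $f\circ\rho(\sigma)=\rho(\sigma)\circ f$ for all $\sigma\in G_L$. Since $\rho$ is surjective, $f$ is $\Gamma$-equivariant.

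\medskip
\noindent\emph{Passing to the limit.}
The set $E_N$ of equivariant $\Kb$-isomorphisms $\XX_N\to\XX'_{N'}$ is thus non-empty, and it is finite by rigidity. For $N_1\subset N_2$, taking quotients by $N_2/N_1$ defines a map $E_{N_1}\to E_{N_2}$. The levels $N$ under consideration are stable under finite intersections, so $\varprojlim E_N\neq\emptyset$. Their total intersection is $\Delta_\XX^{(k)}$, so an element of this limit is a $\theta_k$-equivariant isomorphism $\tilde\XX^k\to\tilde\XX'^k$. We conclude by Section~\ref{subsub:descent}.
\end{proof}

\subsection{Deligne--Mumford curves and the full fundamental group}\label{sub:DM}

\subsubsection{}
Hyperbolic Deligne--Mumford curves are known to be uniformizable -- see \cite{BN06} and \cite{CPY26} Proposition~3.15. We only need the existence of a cover, and recall the usual argument.

\begin{lemma}\label{lem:unif}
A hyperbolic Deligne--Mumford curve $\XX$ has a level $N$ such that $\XX_N$ is a hyperbolic curve.
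\end{lemma}

\begin{proof}
We work over $\Kb$. By the Fenchel--Nielsen theorem \cite{BN51,Fox52,Cha83}, the hyperbolic stacky curve $\XX_\rig$ has a connected finite \'etale cover by a curve $V$, necessarily hyperbolic. The pullback $\XX_V\to V$ is a gerbe, locally isomorphic to $BG$ for a finite group $G$. Its band is given by an $\Out(G)$-torsor, which we trivialize by replacing $V$ with a cover. The gerbe then differs from $V\times BG$ by a class in $H^2(V,Z(G))$ -- see \cite{Gir71} Chapitre~IV, Th\'eor\`eme~3.3.3. This group is zero if $V$ is affine, and it is killed by pullback to a connected \'etale cover of degree $|G|$ if $V$ is proper.

We may thus assume $\XX_V=V\times BG$, and then $V\to\XX_V\to\XX$ is finite \'etale. In particular $\Delta_\XX$ is finitely generated, so its open subgroup $\Delta_V$ contains an open characteristic subgroup $N$ of $\Delta_\XX$.
\end{proof}

\subsubsection{}
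It remains to choose a level that suits both $\XX$ and $\XX'$.

\begin{proof}[Proof of Theorem~\ref{th:A}]
Let $\theta\colon\Pi_\XX\to\Pi_{\XX'}$ be a $G_K$-isomorphism. By Lemma~\ref{lem:unif} and (F2), the group $\Delta_\XX\cong\Delta_{\XX'}$ is not virtually abelian. The kernel of $\Delta_{\XX'}\to\Delta_{\XX'_\rig}$ is the image of the generic inertia, which is finite, so an open subgroup of $\Delta_{\XX'}$ embeds in $\Delta_{\XX'_\rig}$. By (F3), $\XX'$ is hyperbolic.

Let $N_1\subset\Delta_\XX$ and $N_2\subset\Delta_{\XX'}$ be given by Lemma~\ref{lem:unif}. Theorem~\ref{th:transfer} applies with $k=n=\infty$ and $N_0=N_1\cap\theta^{-1}(N_2)$.
\end{proof}

\subsection{Stacky curves and solvable quotients}\label{sub:mstep}

\subsubsection{}
In the affine case, the level comes from Section~\ref{sec:groups}.

\begin{proof}[Proof of Theorem~\ref{th:B}]
Let $\theta\colon\Pi_\XX^{\Delta-(k+4)}\to\Pi_{\XX'}^{\Delta-(k+4)}$ be a $G_K$-isomorphism, with $k\geq k_\XX$. Lemma~\ref{lem:cusps} gives a level $N_0\supset\Delta_\XX^{(k)}$ such that $\XX_{N_0}$ is a curve satisfying \eqref{eq:Y}; in particular $N_0$ is free of rank at least $2$. Since $N_0^{(2)}\supset\Delta_\XX^{(k+4)}$, and likewise for $N_0'$, the map $\theta$ identifies the maximal metabelian quotients of $N_0$ and $N'_0$. By Lemma~\ref{lem:count}, $\XX'_{N'_0}$ is a hyperbolic curve. Theorem~\ref{th:transfer}, with $n=4$, now gives a pair $(\tilde\phi,\phi)$ that induces $\theta_k$.

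Taking $k=1$ or $k=2$ proves the implication $\Leftarrow$ of $(*)_5$ or $(*)_6$. The other implication is the functoriality of the fundamental group.
\end{proof}

\subsubsection{}
The projection to $G_K$ can be forgotten by the standard argument, as in \cite{CPY26} Remark~3.26. The resulting isomorphism of stacks may then act non-trivially on $K$.

\begin{corollary}\label{cor:abs}
Let $\XX$ and $\XX'$ be as in Theorem~\ref{th:B}, and let $m\geq k_\XX+4$. Then $\XX\cong\XX'$ as stacks if and only if $\Pi_\XX^{\Delta-m}\cong\Pi_{\XX'}^{\Delta-m}$ as profinite groups.
\end{corollary}

\begin{proof}
As $K$ is Hilbertian, $G_K$ has no non-trivial finitely generated closed normal subgroup -- see \cite{FJ08} Proposition~16.11.6. Any isomorphism $\Pi_\XX\to\Pi_{\XX'}$ or $\Pi_\XX^{\Delta-m}\to\Pi_{\XX'}^{\Delta-m}$ therefore respects the geometric subgroups. This gives the direct implication. It also shows that an isomorphism $\theta$ of the $m$-step quotients induces an automorphism of $G_K$. By the theorem of Neukirch--Uchida and Pop \cite{Pop94,Pop00}, every automorphism of $G_K$ is conjugation by an automorphism of $\Kb$ that preserves $K$. After changing the $K$-structure of $\XX'$ by this automorphism, $\theta$ is a $G_K$-isomorphism, and Theorem~\ref{th:B} applies.
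\end{proof}

Theorem~\ref{th:transfer} also applies to proper stacky curves.

\begin{corollary}\label{cor:proper}
Let $\XX$ and $\XX'$ be stacky curves over $K$, with $\XX$ hyperbolic and $\Delta_\XX$ not perfect. Then $(*)_8$ holds.
\end{corollary}

\begin{proof}
Let $\theta$ be a $G_K$-isomorphism of the $8$-step quotients. Then $\Delta_{\XX'}$ is not perfect, and $\XX'$ is hyperbolic by Proposition~\ref{prop:three}. On each side, Proposition~\ref{prop:fenchel} gives a schematic level containing the third derived subgroup. Intersect these levels by means of $\theta$, and apply Theorem~\ref{th:transfer} with $k=3$ and $n=5$.
\end{proof}

\begin{remark}\label{rem:meta}
The value of $n$ enters Theorem~\ref{th:transfer} only through Theorem~\ref{th:curves}, and the other steps of the proofs of Theorem~\ref{th:B} and Corollary~\ref{cor:proper} are valid for any $n\geq2$. By the preprint \cite{Yam26} Theorem~A, Theorem~\ref{th:curves} holds with $n=2$ when $C$ is not of type $(1,1)$, hence when $C$ is proper or satisfies \eqref{eq:Y}. Granting this, $k+4$ becomes $k+2$ in Theorem~\ref{th:B}, and $(*)_8$ becomes $(*)_5$ in Corollary~\ref{cor:proper}.
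\end{remark}

\subsubsection{}
As observed in \cite{CPY26}, non-solvable generic inertia prevents these results from extending to all Deligne--Mumford curves.

\begin{example}\label{ex:A5}
Let $\XX$ be any hyperbolic Deligne--Mumford curve and $\XX'=\XX\times BA_5$. Then $\Pi_{\XX'}=\Pi_\XX\times A_5$, and $\Delta_{\XX'}^{(m)}=\Delta_\XX^{(m)}\times A_5$ for every finite $m$, because $A_5$ is perfect. Hence $\Pi_\XX^{\Delta-m}\cong_{G_K}\Pi_{\XX'}^{\Delta-m}$. The two stacks are not isomorphic, since their generic inertia groups have different orders. So $(*)_m$ fails for every finite $m\geq1$.
\end{example}

\end{document}
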